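\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bg}{\mathbf g}
\newcommand{\dd}{\mathrm d}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\epsilon}{\varepsilon}

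\title[Galois groups with two free coefficients]{Galois groups of integer polynomials\break with at least two free coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Prescribe the nonzero constant term and any further coefficients of a monic integer polynomial of degree $n$, and let the other $s$ coefficients range over $[-H,H]$. O'Dorney showed that the number of such polynomials with Galois group other than $S_n$ has order $H^{s-1}$ when $n\ge6$, $s>n/2+1$, and a dimension condition holds. We prove that this number is
$\kappa H^{s-1}+O(H^{s-3/2+\epsilon})$, with $\kappa>0$, for every $s\ge2$, in every degree, and for all prescribed positions and values. The only exception is a family consisting of polynomials in $x^d$ with $d\ge2$. The range $s\ge2$ is optimal, and for $s=2$ so is the error exponent. The constant $\kappa$ comes from finitely many hyperplanes, which we classify for $s\ge3$ and for cubics.

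The proof constructs a logarithmic bicanonical form on each relevant Galois quotient of the family. It then applies the recent uniform Bombieri--Lang theorem of Alp\"oge et al. Without that theorem, we lower the threshold for the order of magnitude $H^{s-1}$ from $n/2+1$ to $O(\sqrt n\log n)$ for arbitrary prescribed values, and to $O(\log^2n)$ for generic ones.
\end{abstract}
\maketitle

\section{Introduction}

By Bhargava's proof of van der Waerden's conjecture \cite{Bhargava}, only a proportion $O(H^{-1})$ of the monic integer polynomials of degree $n$ and height at most $H$ fail to have Galois group $S_n$. When some coefficients are prescribed and the generic group is still $S_n$, the large sieve gives $O(H^{-1/2}\log H)$ \cite{Cohen}. O'Dorney \cite[Theorem~1.3]{OD} recovered the proportion $H^{-1}$ for families of degree $n\ge6$ with a fixed nonzero constant term. He needs more than $n/2+1$ free coefficients, and a hypothesis on the multiplicity loci called index-regularity. With only the constant term prescribed he treats all $n\ge4$, which leaves the cubic case of a conjecture of Anderson and O'Dorney \cite[Conjecture~3.1]{AO}.

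More is now known for the full coefficient box. Anderson et al.\ \cite{ACD} showed that the irreducible exceptions are negligible for $n\ge40$. In December 2026 Alp\"oge et al.\ \cite{UBL} announced a proof, formalized in Lean, of the uniform Bombieri--Lang conjecture. From it Ben-Porath \cite[Theorem~1.2]{BP} deduced that there are $O(H^{\lceil n/2\rceil+1})$ irreducible exceptions for $n\ge6$. His introduction also describes Entin's earlier use of Bombieri--Lang for surfaces in this problem. Ben-Porath's bound makes index-regularity unnecessary when at least $\lceil n/2\rceil+2$ coefficients are free. For even $n$, however, no bound for the full box can take us below half the dimension, because the polynomials $g(x^2)$ already supply $\gg H^{n/2}$ irreducible exceptions.

We show that two free coefficients suffice. No hypothesis on the multiplicity loci is needed, and the order of magnitude is replaced by an asymptotic formula.

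\subsection{Slices and the main results}
We keep the notation of \cite{OD}. Fix a partition $I\sqcup J=\{1,\ldots,n-1\}$ with $|I|=s$, integers $b_j$ for $j\in J$, and an integer $c\ne0$. The polynomials
\begin{equation}\label{eq:family}
 f_{\ba}(x)=x^n+\sum_{i\in I}a_ix^i+\sum_{j\in J}b_jx^j+c
\end{equation}
form a \emph{slice} $L\simeq\A^s$. Let $\cF(H)$ be the set of those with $\ba\in\Z^s\cap[-H,H]^s$. A polynomial is \emph{exceptional} unless it is separable with Galois group $S_n$, and $E_{\cF}(H)$ counts the exceptional members of $\cF(H)$. Implied constants may depend on the slice and on $\epsilon$.

\begin{definition}
The slice is \emph{nondegenerate} if $n$, the elements of $I$, and the $j\in J$ with $b_j\ne0$ have greatest common divisor $1$.

A hyperplane $P\subset L$ is \emph{exceptional} if it is defined over $\Q$, contains an integral point, and all its integral points are exceptional. If $\mathbf m\in\Z^s$ is its primitive normal vector, put
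\[
 \kappa(P)=\frac{\operatorname{vol}_{s-1}(\mathbf m^\perp\cap[-1,1]^s)}{\|\mathbf m\|_2}.
\]
\end{definition}

Such a hyperplane contains $\kappa(P)H^{s-1}+O(H^{s-2})$ members of $\cF(H)$. One example is always given by $f(1)=0$. On a degenerate slice with $s\ge1$, every member is a polynomial in $x^d$ with $1<d<n$, and is therefore exceptional. The following theorem covers all other slices with $s\ge2$.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $s\ge2$, and let $L$ be nondegenerate. Then $L$ has finitely many exceptional hyperplanes, and for every $\epsilon>0$,
\begin{equation}\label{eq:main}
 E_{\cF}(H)=\kappa H^{s-1}+O(H^{s-3/2+\epsilon}),
 \qquad \kappa=\sum_{P\text{ exceptional}}\kappa(P)>0.
\end{equation}
\end{theorem}

For $s=1$ even the bound $O(H^{s-1})$ can fail, and for $s=2$ the exponent $s-3/2$ cannot be lowered; see Section~\ref{sec:edges}. The next result identifies the terms of $\kappa$.

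\begin{theorem}\label{thm:hyperplanes}
Let $L$ be nondegenerate with $s\ge3$. A rational hyperplane $P\subset L$ with an integral point is exceptional if and only if one of the following holds.
\begin{enumerate}[(a)]
\item $P=\{f(r)=0\}$ for some $r\in\overline\Q{}^\times$.
\item $P=\{a_i=0\}$ for some $i\in I$, and $P\subset\C[x^d]$ for some $d\ge2$.
\item $s=3$, and there is $\phi\in\Q[x,x^{-1}]$, with poles at both $0$ and $\infty$, such that $f/x^j$ is a polynomial of degree at least two in $\phi$ for all $f\in P$. Here $j$ is the middle element of $I$.
\end{enumerate}
\end{theorem}

The proper primitive groups, including $A_n$, are responsible for the threshold in \cite{OD}. They turn out to be very rare away from a hypersurface.

\begin{theorem}\label{thm:primitive}
Let $L$ be nondegenerate with $s\ge2$. For every $\epsilon>0$ there is a hypersurface of $L$ outside which only $O(H^\epsilon)$ members of $\cF(H)$ have a proper primitive Galois group.
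\end{theorem}

\begin{corollary}\label{cor:cubic}
Fix $c\ne0$. The number of exceptional cubics $x^3+a_2x^2+a_1x+c$ with $|a_1|,|a_2|\le H$ is $\kappa_cH+O(H^{1/2+\epsilon})$, where
\[
 \kappa_c=\sum_{r\mid c,\ r>0}\frac4r+
 \begin{cases}2|c|^{-1/3}&\text{if $c$ is a cube},\\0&\text{otherwise}.\end{cases}
\]
\end{corollary}

This settles the remaining case of the conjecture in \cite{AO}.

Theorems~\ref{thm:main} and~\ref{thm:primitive} and Corollary~\ref{cor:cubic} depend on uniform Bombieri--Lang, stated as Theorem~\ref{thm:UBL} below. Its proof is at present available only in Lean \cite[Remark~2.17]{BP}, and we take it as a cited result. Theorem~\ref{thm:hyperplanes} does not depend on it, and neither does our last theorem.

The \emph{index} of $f$ is $\deg\gcd(f,f')$. For $2\le k<n$, let $\rho_k$ be the codimension in $L$ of the locus of index at least $k$, with $\rho_k=\infty$ if that locus is empty. In the terminology of \cite{OD}, $L$ is \emph{index-regular} if $\rho_k\ge\min(k,s)$ for all $k$, and \emph{strongly index-regular} if $\rho_k\ge k$ for all $k$. The second condition holds for a nonempty Zariski-open set of prescribed values \cite[Theorem~1.4]{OD}.

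\begin{theorem}\label{thm:classical}
Let $n\ge7$, let $L$ be nondegenerate, and put
\[
 \mu=\min\bigl(n/4,\ 1.564(\log n)^2\bigr).
\]
Independently of Bombieri--Lang, $E_{\cF}(H)\asymp H^{s-1}$ in each of the following cases:
\begin{enumerate}[(a)]
\item $s\ge\sqrt{2\mu n}+2$;
\item $L$ is index-regular and $s\ge\max(\mu+3,\sqrt{\mu n/2}+2)$;
\item $L$ is strongly index-regular and $s\ge\mu+3$.
\end{enumerate}
\end{theorem}

Case (b) contains the range of \cite[Theorem~1.3]{OD} for every $n\ge7$. For even $n\ge8$ it also contains the endpoint $s=n/2+1$ left open there.

\subsection{The method and its limits}
A separable polynomial with Galois group inside $G$ lifts to a rational point of a finite cover $Y_G\to L$. This cover need not be of general type, even when $s=2$ and $n$ is large (Example~\ref{ex:conics}). What we construct on it is a bicanonical form that has no poles at finite distance on any smooth model, and has controlled poles at infinity. Because the constant term is fixed, the roots $\alpha_k$ are units. For primitive $G$ the form is the determinant of the tensor
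\[
 (\dd\log\alpha_1)^2+\cdots+(\dd\log\alpha_n)^2.
\]
This determinant is regular along every divisor lying over a subvariety of codimension at least two in $L$, however singular the discriminant is there. That is why the higher multiplicity loci play no role. For imprimitive groups we use the products of the roots over the blocks.

To pass from forms to counts we use linear slices and auxiliary variables. Both devices are taken from Ben-Porath \cite{BP}, as is the idea of building forms from differentials of the roots. Theorem~\ref{thm:classical} keeps the outline of the sieve in \cite{Bhargava,OD}. It replaces the Fourier analysis by a count of square values along short lattice vectors.

We do not claim that the error term in \eqref{eq:main} is effective, or that it is optimal when $s\ge3$. We have not been able to reach bounded $s$ without Bombieri--Lang.

\section{Multiplicity strata and the generic Galois group}\label{sec:geometry}

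From now on $L$ is nondegenerate and $s\ge2$, unless we say otherwise. In this section and the next we work over $\C$. Except in Lemma~\ref{lem:reducible}, the $b_j$ and $c\ne0$ may be arbitrary complex numbers.

Let $V$ be the span of the $x^i$ with $i\in I$. For a polynomial $h$ with $h(0)\ne0$, let $\rk(h)$ be the rank of the reduction map $V\to\C[x]/(h)$. Put $h_f=\gcd(f,f')$.

\begin{lemma}\label{lem:strata}
\begin{enumerate}[(a)]
\item If $Z\subseteq L$ is irreducible, then $\codim Z\ge\rk(h_f)$ for general $f\in Z$.
\item For $2\le k<n$ we have $\rho_k\ge\max(2,ks/2n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a general point of $Z$ we can write $f=\prod(x-z_\nu)^{e_\nu}$, with constant $e_\nu$ and distinct holomorphic $z_\nu$. Differentiating shows that each tangent vector to $Z$ is an element of $V$ divisible by $h_f$. This proves (a).

The set $\{1,\ldots,n-1\}$ is covered by at most $2n/k$ runs of $k$ consecutive integers, so some run contains at least $ks/2n$ elements of $I$. The corresponding monomials are independent modulo any $h$ with $\deg h\ge k$ and $h(0)\ne0$. Hence $\rho_k\ge ks/2n$.

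Suppose that $\deg h_f\ge2$ on an irreducible hypersurface $Z$. By (a), $\rk(h_f)\le1$ for general $f\in Z$. For $r\ne0$ the functionals $g\mapsto g(r)$ and $g\mapsto g'(r)$ are independent on $V$, so $h_f$ is squarefree. It therefore has roots $r$ and $\zeta r$, where $\zeta\ne1$ and $\zeta^i$ is the same for all $i\in I$. There are finitely many such $\zeta$.

For each of them, the polynomial $f(\zeta x)-\zeta^if(x)$ does not depend on $\ba$, and it vanishes at $r$. If it were zero, its constant term would give $\zeta^i=1$. The order of $\zeta$ would then divide every exponent occurring in \eqref{eq:family}, contrary to nondegeneracy. So $r$ lies in a fixed finite set. But $f(r)=f'(r)=0$ has codimension two for fixed $r$, a contradiction.
\end{proof}

Part (a) with $Z=L$ shows that the generic member of $L$ is separable. Let $\alpha_1,\ldots,\alpha_n$ be its roots and $M$ its splitting field over $\C(L)$.

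\begin{lemma}\label{lem:generic}
The inertia group of $M/\C(L)$ along any hypersurface of $L$ is trivial or generated by a transposition. The Galois group is $S_n$.
\end{lemma}
\begin{proof}
Inertia only permutes roots with the same residue, so the first assertion follows from $\rho_2\ge2$. These inertia groups generate the Galois group, because $\C^s$ is simply connected. The generic polynomial is irreducible, since it is linear in $a_i$ with coefficient $x^i$ and is not divisible by $x$. A transitive group generated by transpositions is $S_n$.
\end{proof}

For $S\subset\{1,\ldots,n\}$ put $\xi_S=\prod_{k\in S}\alpha_k$.

\begin{lemma}\label{lem:products}
\begin{enumerate}[(a)]
\item If $0<|S|<n$, then $\xi_S$ is nonconstant.
\item Any two of the roots are algebraically independent over $\C$.
\item Let $S_1,\ldots,S_d$ partition $\{1,\ldots,n\}$ into $d\ge3$ blocks of size $e\ge2$. Then $\C(\xi_{S_1},\ldots,\xi_{S_d})$ has transcendence degree at least two.
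\end{enumerate}
\end{lemma}
\begin{proof}
A constant $\xi_S$ would be fixed by the transposition of some $k\in S$ and $l\notin S$, giving $\alpha_k=\alpha_l$. This proves (a). If two roots were dependent, then all pairs would be, by symmetry. The transcendence degree of $M$ would then be at most one, whereas it equals $s$. This proves (b).

If (c) fails, symmetry shows that $\dd\log\xi_S$ is a multiple of the nonzero form $\dd\log\xi_{S'}$ for all disjoint $e$-sets $S,S'$. Since $n>2e$, we may compare two sets $S$ that differ in one element. Hence $\dd\log(\alpha_k/\alpha_l)$ is a multiple of $\dd\log\xi_{S'}$ whenever $k,l\notin S'$. Any two pairs $\{k,l\}$ are avoided by a common $S'$, since $n-e\ge4$. So the forms $\dd\log(\alpha_k/\alpha_l)$ span a space of dimension at most one over $M$. As $\sum_k\dd\log\alpha_k=0$, this space contains every $\dd\log\alpha_k$, contradicting (b).
\end{proof}

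The next lemma uses the resolvent of \cite[Lemma~2.1]{OD}.

\begin{lemma}\label{lem:reducible}
When the prescribed coefficients are integers, the reducible or inseparable integral members of $L$ lie on a hypersurface defined over $\Q$.
\end{lemma}
\begin{proof}
Such a member has a monic integral factor of some degree $0<e<n$, whose constant term divides $c$. It is therefore a zero of $\prod_{|S|=e}(r-\xi_S)$ for some signed divisor $r$ of $c$. Each of these finitely many products lies in $\Z[\ba]$, and is nonzero by Lemma~\ref{lem:products}(a).
\end{proof}

\section{Logarithmic forms on the Galois quotients}\label{sec:forms}

For $G\le S_n$, put $K=M^G$ and let $\pi:Y_G\to L$ be the normalization of $L$ in $K$. A \emph{divisorial valuation} $v$ of $K$ is the order of vanishing along a prime divisor on some smooth projective model of $Y_G$. Put
\[
 \ell(v)=\max\bigl(0,\ \max_{i\in I}(-v(a_i))\bigr).
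\]
A \emph{bicanonical form} is a rational section of the square of the canonical bundle.

\begin{definition}
A nonzero bicanonical form $\Omega$ on $Y_G$ has \emph{growth} $t\ge0$ if, for every divisorial valuation $v$,
\[
 \ord_v\Omega\ge
 \begin{cases}0&\text{when }\ell(v)=0,\\
 -2-2t\,\ell(v)&\text{when }\ell(v)>0.\end{cases}
\]
\end{definition}

\begin{proposition}\label{prop:forms}
The variety $Y_G$ carries a form of growth $t$ in each of the following cases:
\begin{enumerate}[(a)]
\item $G$ is a proper primitive subgroup of $S_n$, and $t=0$;
\item $G=S_e\wr S_d$ with $n=de$, $e\ge2$, $d\ge3$, and $t=s-2$;
\item $G=S_e\wr S_2$ with $n=2e\ge4$, and $t=s-3/2$.
\end{enumerate}
\end{proposition}

We first set up the local computation. Given $v$, choose a uniformizer $z\in K$ and units $w_1,\ldots,w_{s-1}\in K$ with algebraically independent residues. The completion of $K$, and with it $M$, embeds in the field of Puiseux series in $z$ over $\overline{\C(w_1,\ldots,w_{s-1})}$. This extends $v$ to a $\Q$-valued valuation of $M$. The derivations
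\[
 \delta_0=z\,\partial/\partial z,\qquad \delta_j=\partial/\partial w_j\quad(1\le j\le s-1)
\]
act term by term on Puiseux series. Since derivations extend uniquely through algebraic extensions, they preserve $K$, $M$, and every intermediate field.

Write $[\omega]$ for the value of an $s$-form or bicanonical form $\omega$ on $\delta_0\wedge\cdots\wedge\delta_{s-1}$. For a bicanonical form on $Y_G$ we have $v([\Omega])=\ord_v\Omega+2$. Growth $t$ therefore means
\begin{equation}\label{eq:growth}
 v([\Omega])\ge2\ \text{ if }\ell(v)=0,
 \qquad v([\Omega])\ge-2t\,\ell(v)\ \text{ if }\ell(v)>0.
\end{equation}
Call a one-form \emph{basic} if it is $\dd\log\xi_S$ for some $S$, or $\dd u$ for some $u\in\C[\alpha_1,\ldots,\alpha_n]$.

\begin{lemma}\label{lem:local}
For all $u\in M$ and all $j$ we have $v(\delta_ju)\ge v(u)$. Suppose that $\ell(v)=0$. Then every basic form $\theta$ satisfies $v(\theta(\delta_j))\ge0$ for all $j$, and $v(\theta(\delta_0))>0$. Moreover, one of the following holds.
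\begin{enumerate}[(i)]
\item The inertia group of $v$ in $G$ is trivial or generated by a transposition.
\item For any basic forms $\theta_k$, the residue of the matrix $(\theta_k(\delta_j))_{k,\,j\ge1}$ has rank at most $s-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first inequality follows from the termwise action. If $\ell(v)=0$, the roots are integral at $v$ with product $\pm c$, so they are units. This gives the next two inequalities, because $\delta_0$ kills the constant term of a series.

Consider the field generated over $\C$ by the residues of the $a_i$. If it has transcendence degree $s-1$, then $v$ lies over a hypersurface of $L$, and Lemma~\ref{lem:generic} gives (i). Otherwise its transcendence degree is at most $s-2$, and the residues of the roots are algebraic over it. For $j\ge1$ and $v(u)\ge0$, the residue of $\delta_ju$ is the derivative of the residue of $u$ with respect to $w_j$. Thus (ii) follows from the Jacobian criterion.
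\end{proof}

A sum of squares of complex one-forms can be degenerate on the space that they span. This does not happen for logarithmic differentials.

\begin{lemma}\label{lem:nonzero}
Let $\xi_1,\ldots,\xi_d\in M^\times$, and suppose that $\xi_1,\ldots,\xi_r$ is a transcendence basis of the field they generate over $\C$. Define the $d\times r$ matrix $C$ by $\dd\log\xi_k=\sum_{j\le r}C_{kj}\,\dd\log\xi_j$. Then $\det(C^{\mathsf T}C)\ne0$.
\end{lemma}
\begin{proof}
Order $\Q^r$ lexicographically. Embed $\C(\xi_1,\ldots,\xi_d)$ in the algebraically closed field of Hahn series in $\xi_1,\ldots,\xi_r$, with complex coefficients and exponents in $\Q^r$. The derivations $\xi_j\,\partial/\partial\xi_j$ act term by term. Hence $C_{kj}=\xi_k^{-1}\xi_j\,\partial\xi_k/\partial\xi_j$ is integral, and its residue is the exponent of $\xi_j$ in the leading monomial of $\xi_k$. The residue of $C$ is thus a rational matrix whose first $r$ rows form the identity. So the residue of $C^{\mathsf T}C$ is positive definite.
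\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forms}(a) and (b)]
In case (a), put $d=n$ and $\xi_k=\alpha_k$. In case (b), let $\xi_1,\ldots,\xi_d$ be the products of the roots over the blocks. In both cases $G$ permutes the $\xi_k$, and every transposition in $G$ fixes each of them. Indeed, a proper primitive group contains no transposition, by Jordan's theorem, and a transposition in $S_e\wr S_d$ lies within a block.

Let $r$ be the transcendence degree of $\C(\xi_1,\ldots,\xi_d)$. Then $r=s$ in case (a), and $r\ge2$ in case (b) by Lemma~\ref{lem:products}(c). It suffices to construct a form of growth $s-r$.

Choose $I'\subset I$ of size $s-r$ so that the $\dd\log\xi_k$ and the $\dd a_i$ with $i\in I'$ span all one-forms. The symmetric tensor
\[
 q=\sum_{k=1}^d(\dd\log\xi_k)^2+\sum_{i\in I'}(\dd a_i)^2
\]
is $G$-invariant, so its determinant $\Omega$ is a bicanonical form on $Y_G$. In a suitable basis the matrix of $q$ is the direct sum of $C^{\mathsf T}C$ and an identity matrix. Hence $\Omega\ne0$ by Lemma~\ref{lem:nonzero}.

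Fix $v$ and put $q_{jk}=q(\delta_j,\delta_k)$ for $0\le j,k\le s-1$, so that $[\Omega]=\det(q_{jk})$. Consider the matrix of values of the $\dd\log\xi_k$ and the $\dd a_i$, $i\in I'$, on the $\delta_j$. By Lemma~\ref{lem:local}, its logarithmic rows are integral and its other $s-r$ rows have valuation at least $-\ell(v)$. By Cauchy--Binet, $[\Omega]$ is the sum of the squares of its maximal minors. Therefore
\[
 v([\Omega])\ge-2(s-r)\ell(v).
\]

Now suppose $\ell(v)=0$. The $q_{jk}$ lie in $K$, so their valuations are \emph{integers}. By Lemma~\ref{lem:local} they are nonnegative, and $v(q_{0k})\ge1$ for every $k$. Expanding the determinant gives
\begin{equation}\label{eq:det}
 [\Omega]\equiv q_{00}\cdot\det(q_{jk})_{j,k\ge1}\pmod{z^2}.
\end{equation}
In case (i) of Lemma~\ref{lem:local}, the $\xi_k$ lie in the inertia field, where $v$ takes integer values. Then $q_{00}$ is a sum of squares of elements of valuation at least one, so $v(q_{00})\ge2$. In case (ii), the last determinant in \eqref{eq:det} has size $s-1$ and zero residue. Both factors in \eqref{eq:det} then have valuation at least one. In either case $v([\Omega])\ge2$, which proves \eqref{eq:growth}.
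\end{proof}

With two blocks the products supply only one direction. We obtain a second from the coefficients of the block factors.

\begin{proof}[Proof of Proposition~\ref{prop:forms}(c)]
Write $f=g_1g_2$, where $g_\nu$ is the monic polynomial whose roots form the $\nu$th block, and let $\xi_\nu$ be the product of those roots. The two factors are conjugate over $K$. They are defined over the quadratic extension $K'$ fixed by $S_e\times S_e$.

By Lemma~\ref{lem:products}(a) and (b), some coefficient $u_1$ of $g_1$ is algebraically independent of the nonconstant function $\xi_1$. Let $u_2$ be the corresponding coefficient of $g_2$. For a suitable $I'\subset I$ of size $s-2$, the conjugate forms
\[
 \omega_\nu=\dd\log\xi_\nu\wedge\dd u_\nu\wedge\bigwedge_{i\in I'}\dd a_i\qquad(\nu=1,2)
\]
are nonzero. Their product $\Omega=\omega_1\otimes\omega_2$ is a bicanonical form on $Y_G$.

Gauss's lemma gives $v(u_1)+v(u_2)\ge-\ell(v)$. By Lemma~\ref{lem:local},
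\[
 v([\Omega])\ge v(u_1)+v(u_2)-2(s-2)\ell(v)\ge-(2s-3)\ell(v).
\]
Suppose $\ell(v)=0$. Each $[\omega_\nu]$ is the determinant of an integral matrix over $K'$ whose $\delta_0$-column has positive valuation. In case (i), $v$ is unramified in $K'$, so that column has valuation at least one. In case (ii), its cofactors also have positive valuation. Since $v(K'^\times)\subseteq\frac12\Z$, expansion along the column again gives $v([\omega_\nu])\ge1$. Thus $v([\Omega])\ge2$.
\end{proof}

\section{From logarithmic forms to integral points}\label{sec:counting}

We return to integral prescribed coefficients. By Lemma~\ref{lem:generic}, the splitting field over $\Q(L)$ also has group $S_n$ and contains no constant extension. So $Y_G$ is a geometrically irreducible affine variety over $\Q$. The Diophantine input is the following, in the form given in \cite[Theorem~2.16]{BP}.

\begin{theorem}[Alp\"oge et al.\ \cite{UBL}]\label{thm:UBL}
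For every $d$ there is a $C$ with the following property. Let $N\le d$, and let $X\subseteq\overline\Q{}^N$ be cut out by polynomials of degree at most $d$. Then $X\cap\Q^N$ is covered by at most $C$ irreducible closed subsets of $X$. Each is cut out by polynomials of degree at most $C$, and each is either a point or not of general type.
\end{theorem}

We use it only through the following consequence.

\begin{proposition}[{Ben-Porath \cite[Proposition~3.6]{BP}}]\label{prop:BP}
Let $X$ be a geometrically irreducible affine variety over $\Q$, with a finite $\Q$-morphism $\Pi$ to an affine space. Let $1\le k<\dim X$, and let $\psi:X\to\A^k$ be a dominant map given by integral linear forms in the coordinates of $\Pi$. Suppose that the geometric generic fibre of $\psi$ is irreducible and of general type. Then there is a proper closed subset $W\subset X$, defined over $\Q$, such that the number of rational points of $\psi^{-1}(\mathbf b)\setminus W$ is bounded uniformly in $\mathbf b\in\Z^k$.
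\end{proposition}

The next proposition is Ben-Porath's auxiliary-variable argument, carried out for an arbitrary form of growth $t$.

\begin{proposition}\label{prop:count}
Suppose that $Y_G$ carries a form $\Omega$ of growth $t\in\frac12\Z$. For each $\epsilon>0$ there is a hypersurface $Z\subset L$ over $\Q$ such that only $O(H^{t+\epsilon})$ members of $\cF(H)\setminus Z$ lift to $Y_G(\Q)$.
\end{proposition}
\begin{proof}
Put $k=\lceil t\rceil+2$. Take a large even integer $m$, and put $N=m(k-t)-2$. Then
\begin{equation}\label{eq:parameters}
 k<s+N,\qquad N+1\ge m,\qquad t+\frac{N+1}m=k-\frac1m.
\end{equation}
Let $X=Y_G\times\A^N$, with the finite surjection and the bicanonical form
\[
 \Pi=(\ba,u_1^m,\ldots,u_N^m):X\to\A^{s+N},
 \qquad \Omega'=\Omega\otimes(\dd u_1\wedge\cdots\wedge\dd u_N)^{\otimes2}.
\]

We first bound the poles of $\Omega'$, working over $\C$. Choose a smooth projective model $\overline Y$ of $Y_G$ on which $\pi$ extends to a morphism to $\PP^s$. Let $A$ be the pullback of the hyperplane at infinity. We may assume that its support $D$ has simple normal crossings. By hypothesis $\Omega$ is a section of $2(K_{\overline Y}+D)+2tA$.

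On $X_0=\overline Y\times(\PP^1)^N$, let $U_j$ be the divisor $u_j=\infty$, and put $D'=D+\sum U_j$. Then $\Omega'$ is a section of
\[
 2(K_{X_0}+D')+2tA+2\sum_jU_j.
\]
Let $\widetilde X\to X_0$ be a birational morphism from a smooth projective variety on which $\Pi$ extends to a morphism to $\PP^{s+N}$. Let $A'$ be the pullback to $\widetilde X$ of the hyperplane at infinity; it is a big divisor.

Take a prime divisor $F$ on $\widetilde X$. Let $\ell$ and $\lambda_j$ be its multiplicities in the pullbacks of $A$ and $U_j$. Its multiplicity in $A'$ is
\[
 \ell'=\max(\ell,m\lambda_1,\ldots,m\lambda_N).
\]
If $\ell'=0$, then $F$ does not map into $D'$, and $\ord_F\Omega'\ge0$. In general, a local generator of $K_{X_0}+D'$ is a wedge of regular and logarithmic differentials, so its pullback has at most a simple pole along $F$. Hence
\[
 -\tfrac12\ord_F\Omega'\le1+t\ell+\sum_j\lambda_j.
\]
If $\ell'>0$ and all $\lambda_j$ vanish, the right side is at most $(t+1)\ell'$. If some $\lambda_j$ is positive, then $\ell'\ge m$, and the right side is at most $(t+(N+1)/m)\ell'$. By \eqref{eq:parameters}, the divisor $\operatorname{div}\Omega'+2(k-1/m)A'$ is effective. Therefore $K_{\widetilde X}+kA'$ is big.

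Write a multiple of this class as an ample divisor plus an effective divisor $E$. Let $\Lambda$ be a general linear subspace of codimension $k$ in $\PP^{s+N}$. By Bertini's theorems, its inverse images in $X$ and $\widetilde X$ are irreducible and birational to each other, and the second is smooth and not contained in $E$. By adjunction, its canonical class is the restriction of $K_{\widetilde X}+kA'$, which is big.

Rational points are dense in the Grassmannian, so we may take $\Lambda$ to be a level set of $k$ independent integral linear forms. These forms define a dominant map $\psi:X\to\A^k$. The preceding paragraph applies to a dense open set of their level sets. Hence the geometric generic fibre of $\psi$ is irreducible and of general type.

Let $W$ be the closed set given by Proposition~\ref{prop:BP}. Since $\pi$ is finite, some nonzero $Q\in\Q[\ba,\mathbf u]$ vanishes on $W$. Let $Z$ be a hypersurface containing the zeros of one nonzero coefficient of $Q$, viewed as a polynomial in $\mathbf u$.

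Suppose that $f_{\ba}\in\cF(H)\setminus Z$ lifts to $y\in Y_G(\Q)$. For large $H$ there are $\gg H^{N/m}$ integer vectors $\mathbf u$ with $|u_j|\le H^{1/m}$ and $Q(\ba,\mathbf u)\ne0$, uniformly in $\ba$. All the points $(y,\mathbf u)$ obtained in this way lie outside $W$, in $O(H^k)$ integral fibres of $\psi$. So the number of such $\ba$ is
\[
 \ll H^{k-N/m}=H^{t+2/m}.\qedhere
\]
\end{proof}

\section{Exceptional hyperplanes and proof of the main theorem}\label{sec:completion}

We need two standard estimates. By Pila \cite{Pila}, an absolutely irreducible hypersurface of degree $d\ge2$ in $\A^s$ has
\begin{equation}\label{eq:Pila}
 O_{s,d,\epsilon}(H^{s-2+1/d+\epsilon})
\end{equation}
integral points in $[-H,H]^s$. By Cohen \cite{Cohen}, a separable polynomial over $\Z[t_1,\ldots,t_r]$ keeps its Galois group under all but $O(H^{r-1/2}\log H)$ integral specializations in $[-H,H]^r$.

In particular, a rational hyperplane $P$ with an integral point is exceptional if and only if its generic member fails to have group $S_n$ over $\Q(P)$. Every other rational hyperplane contains $O(H^{s-3/2}\log H)$ exceptional members of $\cF(H)$.

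\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:primitive}]
If $f_{\ba}$ is separable and its Galois group is conjugate to a subgroup of $G$, then $\ba$ lifts to $Y_G(\Q)$. Theorem~\ref{thm:primitive} is therefore a consequence of Propositions~\ref{prop:forms}(a) and~\ref{prop:count}.

Every transitive imprimitive group lies in some $S_e\wr S_d$. Combine all three cases of Proposition~\ref{prop:forms} with Proposition~\ref{prop:count} and Lemma~\ref{lem:reducible}. This gives a hypersurface $Z$ over $\Q$ containing all but $O(H^{s-3/2+\epsilon})$ exceptional members of $\cF(H)$. We may assume $\epsilon<1/2$.

An exceptional hyperplane contains $\gg H^{s-1}$ exceptional members. If it were not a component of $Z$, only $O(H^{s-2})$ of them would lie on $Z$, which is impossible. Thus there are finitely many exceptional hyperplanes. Their union contains $\kappa H^{s-1}+O(H^{s-2})$ members of $\cF(H)$, and $\kappa>0$ because of the hyperplane $f(1)=0$.

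It remains to treat the other geometric components of $Z$. If a component is not defined over $\Q$, its integral points also lie on a distinct conjugate, so they number $O(H^{s-2})$. A component of degree at least two contributes $O(H^{s-3/2+\epsilon})$ by \eqref{eq:Pila}. A rational hyperplane that is not exceptional contributes $O(H^{s-3/2}\log H)$. This proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperplanes}]
In case (a) the integral members of $P$ are reducible. In cases (b) and (c) they are reducible or have imprimitive Galois group. Conversely, let $P$ be exceptional. If its members have a common root, then (a) holds, so suppose that they do not.

The members of $P$ then span a linear system of degree $n$ on $\PP^1$ without base points. It defines a morphism to $\PP^{s-1}$ whose image lies in no hyperplane. By L\"uroth's theorem, the ratios of its rational members generate a field $\Q(\phi)$. If $\deg\phi=1$, the image is a curve of degree $n$. Since $s-1\ge2$, the monodromy group of its hyperplane sections is then $S_n$ \cite[Chapter~III, \S1]{ACGH}, and $P$ is not exceptional. So $\deg\phi\ge2$, and the zero divisor of every member of the system is a pullback under $\phi$. Let $V_0\subset V$ be the direction space of $P$; it has dimension $s-1$ and is part of the system.

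Suppose first that $\phi(0)=\phi(\infty)$. For nonzero $g\in V_0$, the orders of vanishing $\ord_0g$ and $n-\deg g$ are then in a fixed positive ratio. The space $V_0$ realizes $s-1$ orders $o_1<\cdots<o_{s-1}$ at zero. The corresponding degrees satisfy $d_1>\cdots>d_{s-1}\ge o_{s-1}$. All of these numbers lie in $I$, so $2s-3\le s$. Hence $s=3$ and $o_2=d_2=j$, which means that $x^j\in V_0$. Thus $\{0,\infty\}$ is a whole fibre of $\phi$, and we may take it to be the fibre over $\infty$. Each $f/x^j$ with $f\in P$ is then a polynomial in $\phi$. Its degree is $n/\deg\phi$, which is at least two because these polynomials span a space of dimension three. This is (c).

Now suppose that $\phi(0)\ne\phi(\infty)$. If $\phi(r)=\phi(0)$ for some $r\in\C^\times$, then $\ord_rg/\ord_0g$ is a positive constant on $V_0\setminus\{0\}$. In particular $V_0=\{g\in V:g(r)=0\}$. This space contains $x^i(x^{i'-i}-r^{i'-i})$ for all $i<i'$ in $I$. These binomials all vanish simply at $r$, but their orders at zero are not all equal, since $s\ge3$. This is a contradiction. The same argument applies at infinity.

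So $\phi$ is totally ramified at $0$ and $\infty$, and we may take $\phi=x^d$. Then $P\subset\C[x^d]$. By nondegeneracy $P=L\cap\C[x^d]$, and this is a hyperplane only if exactly one $i\in I$ is not a multiple of $d$. This is (b).
\end{proof}

For example, suppose that $s\ge4$ and that the differences of elements of $I$ have greatest common divisor $1$. In case (a), rationality of $P$ then forces $r\in\Q$, and an integral point forces $r\in\Z$. Hence
\[
 \kappa=\sum_{\substack{r\mid c\\ r^{\min I}\mid f_{\mathbf 0}(r)}}\kappa(\{f(r)=0\})+2^{s-1}\nu,
\]
where $r$ has either sign and $\nu$ is the number of hyperplanes of type (b).

\section{Cubics and endpoint cases}\label{sec:edges}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
We list the exceptional lines $f_1+\tau g$, where $f_1$ is integral and $g$ is a nonzero rational combination of $x$ and $x^2$. A common root $r$ of $f_1$ and $g$ is rational, and so is a signed divisor of $c$. Each such divisor gives the line $a_1+ra_2=-r^2-c/r$, which contributes $2/|r|$.

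If there is no common root, the generic member is irreducible over $\C(\tau)$. The line is then exceptional only if $f_1/g$ is a cyclic cover of degree three. Its poles include $0$ and $\infty$, so they are three distinct points $0,r,\infty$ with $r\in\Q^\times$. The covering group consists of the M\"obius maps that permute these points cyclically. It determines the line, which is
\[
 x^3-3r^2x+r^3+\tau x(x-r).
\]
These are rescalings of Shanks's simplest cubics, and their discriminant is $r^2(\tau^2+3r\tau+9r^2)^2$. This line lies in $L$ exactly when $c=r^3$, and it then contributes $2/|r|$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
One free coefficient is not enough. The cubic $(x+1)^3+\tau x$ has discriminant $-\tau^2(4\tau+27)$ and generic group $S_3$. The discriminant is a square for $\gg H^{1/2}$ integers $|\tau|\le H$. Similarly, if $n\equiv1\pmod8$, then $(x+1)^n+\tau x$ has discriminant $\tau^{n-1}(n^n+(n-1)^{n-1}\tau)$. This is a square for $\gg H^{1/2}$ values, because $n$ is a square modulo $(n-1)^{n-1}$.
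\end{example}

\begin{example}
The error exponent is optimal for $s=2$. The slice $x^4+a_2x^2+a_1x+2$ contains the parabola
\[
 (x^2+ux+1)(x^2-ux+2)=x^4+(3-u^2)x^2+ux+2.
\]
It meets each line at most twice. Hence $E_{\cF}(H)-\kappa H\gg H^{1/2}$ for large $H$.
\end{example}

\begin{example}\label{ex:conics}
Let $n$ be odd, and consider the slice $(x+1)^n+ux+u'x^2$. A general line through $(x+1)^n$ corresponds to a map $\tau=-(x+1)^n/(ux+u'x^2)$. Of its total ramification $2n-2$, the fibre over $0$ accounts for $n-1$ and the fibre over $\infty$ for $n-3$. The discriminant on the line is therefore $\tau^{n-1}$ times a quadratic. So $Y_{A_n}$ is covered by rational curves and is not of general type.
\end{example}

\section{What can be proved without Bombieri--Lang}\label{sec:classical}

We now prove Theorem~\ref{thm:classical}, using nothing from Section~\ref{sec:counting}. The table shows the least admissible $s$ in a few degrees.
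\begin{center}
\begin{tabular}{@{}rrrr@{}}
\toprule
Degree $n$ & \cite[Theorem~1.3]{OD} & Theorem~\ref{thm:classical}(b) & Theorem~\ref{thm:classical}(c)\\
\midrule
8 & 6 & 5 & 5\\
12 & 8 & 7 & 6\\
20 & 12 & 10 & 8\\
100 & 52 & 38 & 28\\
1000 & 502 & 196 & 78\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Split lines and groups of large index}
The following is a case of Heath-Brown's determinant method \cite[Theorem~15]{HB}, after eliminating $y$ by resultants.

\begin{lemma}\label{lem:HB}
Let $F\in\Z[y,t_1,\ldots,t_r]$ be absolutely irreducible and monic of degree $m$ in $y$, with bounded total degree and coefficients of size $H^{O(1)}$. Let $2\le T\ll H$. The points of $\Z^r\cap[-T,T]^r$ at which $F$ has an integer root $y$ lie on $O(T^{r/m^{1/r}}H^\epsilon)$ hypersurfaces of bounded degree in $\A^r$. In particular, for $r=1$ there are $O(T^{1/m}H^\epsilon)$ such points.
\end{lemma}

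For each $G$ in Proposition~\ref{prop:forms}, choose a $G$-invariant integer polynomial in the roots that generates $M^G$ over $\C(L)$. Its minimal polynomial $F_G\in\Z[y,\ba]$ is absolutely irreducible and monic of degree $[S_n:G]$ in $y$. It has an integer root whenever $f_{\ba}$ has Galois group conjugate to a subgroup of $G$. We take $F_{A_n}=y^2-\disc f_{\ba}$. Call a line $\ba+\tau\bg$ \emph{$G$-split} if $F_G(y,\ba+\tau\bg)$ has a root in $\C[\tau]$. Fix distinct $i,j\in I$.

\begin{lemma}\label{lem:lines}
Some hypersurface $Z_0\subset L$ contains all $A_n$-split lines. It can be chosen to contain also, for every $G$ in Proposition~\ref{prop:forms}, all $G$-split lines parallel to the $(a_i,a_j)$-plane.
\end{lemma}
\begin{proof}
We claim that the $G$-split lines are not Zariski dense if $Y_G$ carries a form $\Omega$ of growth $t<1$. The roots in $\C[\tau]$ have bounded degree, so parametrized lines with a chosen root form a variety. If the lines were dense, some irreducible subvariety $B$ of dimension $s-1$ would give a dominant map $B\times\A^1\to\{F_G=0\}$. Then $\C(B)(\tau)$ is a finite extension of $M^G$.

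Write $\Omega=\varphi(\tau)(\dd\tau\wedge\beta)^{\otimes2}$, where $\beta$ is a nonzero top form on $B$. Each place of $\C(B)(\tau)$ over $\C(B)$ restricts to a multiple of a divisorial valuation of $M^G$. On passing to the extension, both $\ord\Omega+2$ and $\ell$ are multiplied by the ramification index. So $\varphi$ has no finite poles, and is a nonzero polynomial. At $\tau=\infty$ we have $\ell=1$, and \eqref{eq:growth} reads $-\deg\varphi-2\ge-2t$. This contradicts $t<1$ and proves the claim.

The claim applies to $A_n$ with $t=0$. For the other groups, give the remaining $s-2$ free coefficients algebraically independent complex values. The resulting plane is a nondegenerate slice, and Proposition~\ref{prop:forms} gives $t\le1/2$ on it. So its split lines are not dense in it. The union of all split lines parallel to this plane is a constructible subset of $L$ defined over $\Q$. It is not dense in the generic plane, and hence is not dense in $L$.
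\end{proof}

Chow and Dietmann \cite{CD} applied the determinant method to resolvent surfaces for the full box. Lemma~\ref{lem:lines} allows us to do so on every slice.

\begin{proposition}\label{prop:large-index}
For $n\ge7$, only $O(H^{s-1})$ members of $\cF(H)$ have a transitive Galois group not containing $A_n$.
\end{proposition}
\begin{proof}
Such a group lies in some $G\ne A_n$ from Proposition~\ref{prop:forms}, and $[S_n:G]\ge21$. For primitive $G$ this follows from Bochert's bound $[S_n:G]\ge\lfloor(n+1)/2\rfloor!$ \cite[Theorem~3.3B]{DM}. For $G=S_e\wr S_d$ we have $n\ge8$, and the index is at least $\binom{n-1}{e-1}\ge21$ if $e\ge3$, and at least $105$ if $e=2$.

Divide the box into $O(H^{s-2})$ planes parallel to the $(a_i,a_j)$-plane. By Lemma~\ref{lem:generic}, $F_G$ is absolutely irreducible on the generic such plane. It is therefore absolutely irreducible on all of them outside a hypersurface. Discarding that hypersurface and $Z_0$ costs $O(H^{s-1})$.

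On each remaining plane, Lemma~\ref{lem:HB} places our points on $O(H^{2/\sqrt{21}+\epsilon})$ irreducible curves of bounded degree. A curve of degree at least two has $O(H^{1/2+\epsilon})$ points, by \eqref{eq:Pila}.

A line through two of the remaining points is not split. Each $\Q$-irreducible factor of $F_G$ on it therefore has degree at least two in $y$. An absolutely irreducible factor contributes $O(H^{1/2+\epsilon})$ points by Lemma~\ref{lem:HB}, and any other factor contributes $O(1)$. Since $2/\sqrt{21}+1/2<1$, each plane contributes $O(H)$.
\end{proof}

\subsection{The alternating group}
Define $\rk(h)$ over $\F_p$ as in Section~\ref{sec:geometry}. By Lemma~\ref{lem:strata}(a), the conditions $\deg h_f\ge k$ and $\rk(h_f)\ge r$ define a constructible subset of $L$ of codimension at least $\max(\rho_k,r)$. Spreading it out over the integers gives
\begin{equation}\label{eq:density}
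 \#\{f\in L(\F_p):\deg h_f\ge k,\ \rk(h_f)\ge r\}\ll p^{s-\max(\rho_k,r)}
\end{equation}
for all large $p$, the set being empty if $\rho_k=\infty$. Call $p$ \emph{good} if it exceeds a sufficiently large constant depending on $L$.

Let $\mathcal A$ be the set of members of $\cF(H)\setminus Z_0$ with square discriminant. The point of the next lemma is that the squareness condition still saves almost $H^{1/2}$ when the modulus is as large as $H$.

\begin{lemma}\label{lem:lattice}
Let $B\le H$ be a squarefree product of good primes, and let $2\le k_p<n$ for $p\mid B$. The number of members of $\mathcal A$ with index $k_p$ modulo each $p\mid B$ is
\[
 \ll H^{s-1/2+\epsilon}\prod_{p\mid B}p^{-\rho_{k_p}(1-1/s)}.
\]
\end{lemma}
\begin{proof}
At the cost of a factor $O(H^\epsilon)$, fix also the rank $r_p$ of $h_f$ modulo each $p\mid B$. Put $R=\prod_{p\mid B}p^{\max(\rho_{k_p},r_p)}$.

Let $\mathbf h=(h_p)$ run over the systems of monic polynomials over the fields $\F_p$ with nonzero constant terms, degrees $k_p$, and ranks $r_p$. Let $N_{\mathbf h}$ be the set of $\ba\in\Z^s$ such that $h_p$ divides both $f_{\ba}$ and $f_{\ba}'$ modulo $p$, for all $p\mid B$. Each $\ba$ lies in $O(H^\epsilon)$ of these sets. Since $B\le H$, the bound \eqref{eq:density} gives
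\begin{equation}\label{eq:mass}
 \sum_{\mathbf h}\#\bigl(N_{\mathbf h}\cap[-2H,2H]^s\bigr)\ll H^{s+\epsilon}/R.
\end{equation}

The set $N_{\mathbf h}$ is invariant under the lattice of integral $g\in V$ such that $h_p$ divides $g$ and $xg'$ modulo each $p\mid B$. Since $xg'$ also lies in $V$, this lattice has index at most $\prod p^{2r_p}\le R^2$. By Minkowski's theorem it contains a vector $\bg$ with $0<\|\bg\|_\infty\le R^{2/s}$.

Put $T=H/\|\bg\|_\infty$, and divide $N_{\mathbf h}$ into progressions $\ba+\Z\bg$. Suppose that $T\ge2$. A progression meeting $\mathcal A$ has at least $T$ points in $[-2H,2H]^s$. Its line is not $A_n$-split, so by Lemma~\ref{lem:HB} it has $O(T^{1/2}H^\epsilon)$ points in $\mathcal A$. The proportion of $N_{\mathbf h}\cap[-2H,2H]^s$ lying in $\mathcal A$ is therefore
\[
 \ll T^{-1/2}H^\epsilon\le R^{1/s}H^{-1/2+\epsilon}.
\]
This is trivially true when $T<2$. Multiplying by \eqref{eq:mass} proves the lemma.
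\end{proof}

\begin{proposition}\label{prop:alternating}
Let $n\ge7$ and $s\ge5$, and put
\[
 \gamma=\min_{2\le k<n}\frac{\rho_k(1-1/s)-1}k.
\]
If $2\gamma(s-1)>\mu$, then only $O(H^{s-1})$ members of $\cF(H)$ have Galois group $A_n$.
\end{proposition}
\begin{proof}
It suffices to count those in $\mathcal A$. For such an $f$, let $D$ be the part of the absolute discriminant of its root field supported on good primes, and let $C$ be the radical of $D$. The omitted part is bounded. At $p\mid C$, a generator of inertia is an even permutation with $n-v_p(D)$ cycles, and the roots in each cycle coincide modulo $p$. So the index $k_p$ of $f$ modulo $p$ satisfies $k_p\ge v_p(D)\ge2$.

Choose $\eta$ and $\gamma'<\gamma$ with $1/(2\gamma')<\eta<(s-1)/\mu$. As in \cite{Bhargava}, we distinguish three cases.

Suppose first that $D\le H^\eta$. There are $O(X^{\mu+\epsilon})$ fields of degree $n$ with group $A_n$ and discriminant at most $X$, by \cite[Theorem~20]{Bhargava} and \cite[Theorem~1.1]{LOT}. Each is the root field of $O((\log H)^{n-1})$ members of $\cF(H)$ \cite[Lemma~5.1]{OD}. This case contributes $O(H^{\mu\eta+\epsilon})$, and $\mu\eta<s-1$.

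Suppose next that $D>H^\eta$ and $C\le H$. Apply Lemma~\ref{lem:lattice} with $B=C$, and sum over all $B$ and $(k_p)$ with $\prod p^{k_p}>H^\eta$. The total is
\[
 \ll H^{s-1/2-\gamma'\eta+\epsilon}
 \prod_p\Bigl(1+\sum_{k=2}^{n-1}p^{\gamma'k-\rho_k(1-1/s)}\Bigr).
\]
The product converges because $\gamma'<\gamma$. Since $\gamma'\eta>1/2$, this is $O(H^{s-1})$.

Finally suppose that $C>H$, and let $C'$ be the product of its prime factors exceeding $H^{1/10}$. By \cite[Lemma~8.2]{OD}, whose only hypothesis on the slice is $\rho_2\ge2$, there are $O(H^{s-1})$ polynomials with $C'>H$. If $C'\le H$, adjoining smaller primes one at a time, as needed, produces a divisor $B$ of $C$ with $H^{9/10}<B\le H$. Each $B$ has $O(H^\epsilon)$ patterns $(k_p)$. Since $\rho_k\ge2$ and $s\ge5$, Lemma~\ref{lem:lattice} bounds this last contribution by
\[
 H^{s-1/2+\epsilon}\sum_{B>H^{9/10}}B^{-8/5}\ll H^{s-26/25+\epsilon}.\qedhere
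\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
The hyperplane $f(1)=0$ gives the lower bound. In all three cases $s\ge5$, because $\mu\ge7/4$. By Lemma~\ref{lem:reducible} and Propositions~\ref{prop:large-index} and~\ref{prop:alternating}, it remains to check that $2\gamma(s-1)>\mu$. Since $\rho_k\ge2$, we have
\[
 \rho_k(1-1/s)-1\ge\rho_k\,\frac{s-2}{2s}.
\]
In case (a), Lemma~\ref{lem:strata}(b) gives $\gamma\ge(s-2)/4n$, and $(s-1)(s-2)>2\mu n$. In case (c) we get $\gamma\ge(s-2)/2s$, and $(s-1)(s-2)/s>s-3\ge\mu$.

In case (b), the terms with $k\le s$ satisfy the same bound as in case (c). Those with $k>s$ have $\rho_k\ge s$, and so are at least $(s-2)/n$. Since $2(s-1)(s-2)>\mu n$, the required inequality holds here too.
\end{proof}

\begin{thebibliography}{99}

\bibitem{UBL}
L. Alp\"oge et al.,
\emph{Uniform Bombieri--Lang},
Lean formalization, December 2026; statement reproduced in \cite[Theorem~2.16]{BP}.

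\bibitem{ACD}
T. C. Anderson, S. Chow, R. Dietmann, D. Hokken, P. Koymans, R. J. Lemke Oliver, W. Sawin, and M. Shusterman,
\emph{The strong form of Van der Waerden's conjecture via twisted Chowla},
preprint, arXiv:2608.22297, 2026.

\bibitem{AO}
T. C. Anderson and E. M. O'Dorney,
\emph{Galois groups of reciprocal polynomials II: Twisted reciprocal polynomials},
preprint, arXiv:2603.15875, 2026.

\bibitem{ACGH}
E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris,
\emph{Geometry of algebraic curves, Vol.~I},
Springer, 1985.

\bibitem{BP}
O. Ben-Porath,
\emph{Enumerative Galois theory via uniform Bombieri--Lang},
preprint, arXiv:2612.46628, 2026.

\bibitem{Bhargava}
M. Bhargava,
\emph{Galois groups of random integer polynomials and van der Waerden's conjecture},
Ann. of Math. (2) \textbf{201} (2025), no. 2, 339--377.

\bibitem{CD}
S. Chow and R. Dietmann,
\emph{Towards van der Waerden's conjecture},
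Trans. Amer. Math. Soc. \textbf{376} (2023), no. 4, 2739--2785.

\bibitem{Cohen}
S. D. Cohen,
\emph{The distribution of Galois groups and Hilbert's irreducibility theorem},
Proc. London Math. Soc. (3) \textbf{43} (1981), 227--250.

\bibitem{DM}
J. D. Dixon and B. Mortimer,
\emph{Permutation groups},
Springer, 1996.

\bibitem{HB}
D. R. Heath-Brown,
\emph{Counting rational points on algebraic varieties},
in Analytic number theory, Lecture Notes in Math. \textbf{1891}, Springer, 2006, 51--95.

\bibitem{LOT}
R. J. Lemke Oliver and F. Thorne,
\emph{Upper bounds on number fields of given degree and bounded discriminant},
Duke Math. J. \textbf{171} (2022), no. 15, 3077--3087.

\bibitem{OD}
E. M. O'Dorney,
\emph{Galois groups of integer polynomials with prescribed coefficients},
preprint, arXiv:2609.31597, 2026.

\bibitem{Pila}
J. Pila,
\emph{Density of integral and rational points on varieties},
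Ast\'erisque \textbf{228} (1995), 183--187.

\end{thebibliography}
\end{document}
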